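\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\ii}{\mathbf i}

\title[Higher Teichm\"uller spaces and $6j$-symbols]
{Quantum higher Teichm\"uller spaces\\ and the $6j$-symbols of\\ quantum Borel algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai proved that Kashaev's $6j$-symbols, which come from the Borel
subalgebra of $U_q(\mathfrak{sl}_2)$, are the intertwining operators of
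local representations of the quantum Teichm\"uller space of the square.
We prove the corresponding theorem for every simple Lie algebra, every
root of unity and every regular triple of cyclic representations, using
the quantum higher Teichm\"uller spaces of Fock--Goncharov and
Goncharov--Shen. The Borel algebra is extended by a torus and, at
certain roots of unity of even order, twisted by a cocycle. We determine
exactly when the twist is needed and, for odd order, exactly when the
intertwining operators are unique up to a scalar.
\end{abstract}

\maketitle

\section{Introduction}

Kashaev's invariants \cite{Ka94} and the quantum hyperbolic invariants
of Baseilhac--Benedetti \cite{BB04} are assembled from one tensor, the
$6j$-symbol of the cyclic representations of the Borel subalgebra of
$U_q(\mathfrak{sl}_2)$. The invariants of surface diffeomorphisms of
\cite{BL,BBL} involve another one, the operator that intertwines local
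representations of the quantum Teichm\"uller space \cite{CF,Ka98} across
a diagonal exchange. Bai \cite{Bai} proved that these tensors are the
same, and that both coincide with the canonical map which decomposes a
tensor product of two cyclic representations. For $\mathfrak{sl}_2$ this
circle of ideas was developed further by Mazzoli \cite{Ma},
Baseilhac--Benedetti \cite{BB18}, Kim \cite{Kim}, Ishibashi \cite{Is}
and Garoufalidis--Yu \cite{GY}.

Both sides of Bai's theorem exist for any complex simple Lie algebra
$\g$. The representations of the quantum Borel algebra $U_q(\bb)$ at
roots of unity were studied by De Concini--Procesi \cite{DP}. Quantum
higher Teichm\"uller spaces were constructed by Fock--Goncharov
\cite{FG06,FG09} for $\mathfrak{sl}_n$ and by Goncharov--Shen \cite{GS}
in general. The two sides have been compared for infinite dimensional
positive representations. After the rank one work of Frenkel--Kim
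\cite{FK}, Ip \cite{IpB} decomposed tensor products for split real
Borel algebras by cluster methods, and De
Commer--Schrader--Shapiro--Voigt \cite{DSSV} studied the
$\mathfrak{sl}_n$ flip as a multiplicative unitary. At roots of unity,
Wang \cite{Wa} classified the irreducible representations of the
balanced $\mathrm{SL}_n$ Fock--Goncharov algebras, but we know of no
published version of Bai's theorem beyond $\mathfrak{sl}_2$. Here we
prove one for every $\g$ and every root of unity $q$.

We adjoin to $U_q(\bb)$ invertible elements $Z_\gamma$, indexed by the
root lattice $Q$, and call the result the \emph{Weyl algebra} $\W$ of
$\g$. For $\mathfrak{sl}_2$ the $Z_\gamma$ are central and only record
the central charge. If $q^{(\alpha_i,\alpha_j)}$ has even order for two
distinct simple roots, we also twist the multiplication by a cocycle;
see \S\ref{ss:weyl}. A representation is \emph{cyclic} if the quantum
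minors attached to the longest element $w_0$ of the Weyl group act
invertibly. A sequence of cyclic representations is \emph{regular} if
all tensor products of consecutive terms are cyclic.

For a regular pair $(\mu,\nu)$ of irreducible representations, we show
that $\mu\otimes\nu$ is a multiple of one irreducible representation
$\mu\nu$, and that the space
$V_{(\mu,\nu)}=\Hom_\W(V_{\mu\nu},V_\mu\otimes V_\nu)$ of
\emph{Clebsch--Gordan operators} is itself an irreducible cyclic
representation of $\W$. Evaluation is the \emph{canonical map}
$\Omega(\mu,\nu)$. Comparing the two bracketings of a triple product
gives the \emph{$6j$-symbol} $R(\mu,\nu,\sigma)$.

On the other side, let $S$ be a square with vertices $0,1,2,3$, and let
$\lambda=\{123,013\}$ and $\lambda'=\{012,023\}$ be its triangulations.
A \emph{local representation} assigns to each triangle an irreducible
representation of the triangle algebra of $\g$. This is the same thing
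as an irreducible cyclic representation of $\W$. An \emph{intertwining
operator} $L:V_1\otimes V_2\to V_1'\otimes V_2'$ is an isomorphism
between local representations of $\lambda$ and $\lambda'$ which is
compatible with the quantum coordinate change; see \S\ref{ss:local}. We
call it \emph{normalized} if
$L\circ(1\otimes Z_\gamma)=(Z_\gamma\otimes1)\circ L$ for all $\gamma$.
When present, the cocycle changes only the commutation relations among
frozen variables lying on one side.

\begin{thm}\label{thm:main}
Let $\g$ be a complex simple Lie algebra and $q$ any root of unity. Let
$V_1,V_2,V_1',V_2'$ be irreducible cyclic representations of $\W$. For a
linear map $L:V_1\otimes V_2\to V_1'\otimes V_2'$, the three conditions
below are equivalent.
\begin{enumerate}
\item[1.] For some regular pair $(\mu,\nu)$ of irreducible
representations, $\W$-isomorphisms of the four tensor factors turn $L$
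into a nonzero multiple of
$$\Omega(\mu,\nu):V_{(\mu,\nu)}\otimes V_{\mu\nu}\to V_\mu\otimes V_\nu.$$
\item[2.] For some regular triple $(\mu,\nu,\sigma)$ of irreducible
representations, $\W$-isomorphisms of the four tensor factors turn $L$
into a nonzero multiple of
$$R(\mu,\nu,\sigma):V_{(\nu,\sigma)}\otimes V_{(\mu,\nu\sigma)}\to
V_{(\mu,\nu)}\otimes V_{(\mu\nu,\sigma)}.$$
\item[3.] $L$ is a normalized intertwining operator for the quantum
higher Teichm\"uller space of the square.
\end{enumerate}
\end{thm}

For $\g=\mathfrak{sl}_2$ and central charges $1$ the normalization is
automatic, and we recover Bai's theorem, up to the direction chosen for
$R$. No genericity beyond regularity is assumed: the representations
need not belong to any cluster chart.

The next two theorems measure how far the normalization and the twist
are needed.

\begin{thm}\label{thm:unique}
\begin{enumerate}
\item[1.] After $V_1$ and $V_2$ are rescaled along the diagonal, which
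leaves the local representation unchanged, every intertwining operator
is the composite of an automorphism of this local representation with a
normalized intertwining operator.
\item[2.] Let $q$ have odd order, and take the algebras untwisted. Let
$\Gamma$ be the finite group of characters
$q^{(\alpha+w_0\alpha,\,\cdot\,)}$ of $Q$, for $\alpha\in Q$. Every
local representation of the square is a sum of $|\Gamma|$ pairwise
non-isomorphic irreducible representations. So is the restriction to
$U_q(\bb)$ of every irreducible cyclic representation of $\W$.
\item[3.] In the situation of Part 2, $\Gamma$ is trivial if and only if
$w_0=-1$, or $q=1$, or $\g=\mathfrak{sl}_3$ and $q^3=1$.
\end{enumerate}
\end{thm}

When $\Gamma$ is trivial the $Z_\gamma$ are central, the maps $\Omega$
and $R$ are those of irreducible $U_q(\bb)$-modules, and intertwining
operators are unique up to a scalar, as in \cite{Bai}. Otherwise this
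uniqueness is false. In all cases the $6j$-symbols of irreducible cyclic
modules of the Borel algebra itself are restrictions of $R\otimes\Id$;
see \S\ref{ss:borel6j}.

\begin{thm}\label{thm:twist}
If $q^{(\alpha_i,\alpha_j)}$ has odd order for all $i\ne j$, then
Theorem \ref{thm:main} holds for the untwisted algebras. If not, the
untwisted triangle algebra has irreducible representations $V_1',V_2'$,
with $V_1'\otimes V_2'$ cyclic over $U_q(\bb)$, such that no local
representation of $\lambda$ has an intertwining operator to
$V_1'\otimes V_2'$.
\end{thm}

The plan of acting on the Clebsch--Gordan operators and then passing
through a pentagon is Bai's. In place of explicit flip formulas we use
the homomorphisms from $U_q(\bb)$ that Goncharov and Shen attach to the
vertices of a polygon. What we take from their work is stated in
\S\ref{ss:GS}. The main new step is Proposition \ref{prop:flip}, which
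extends the flip from the algebra of the square to the full tensor
product of two triangle algebras, in the spirit of Kashaev's
quantization \cite{Ka98}.

\section{The $6j$-symbols of the quantum Borel algebra}

\subsection{The quantum Borel algebra}

Let $\alpha_i$ and $\omega_i$ be the simple roots and fundamental
weights of $\g$, and let $Q\subset P$ be the root and weight lattices.
Short roots have square length $2$, and $d_i=(\alpha_i,\alpha_i)/2$. For
$\omega\in P$ put $\omega^*=-w_0\omega$, so that $\omega+\omega^*\in Q$.

We work over $\kk=\C[v^{\pm1/2}]$ and its fraction field $\F$. We write
$x\doteq y$ if $x$ and $y$ differ by a power of $v^{1/2}$. Fix a root of
unity $q$ and a square root $q^{1/2}$. A \emph{representation} of a
$\kk$-algebra is always on a finite dimensional complex vector space,
with $v^{1/2}$ acting by $q^{1/2}$.

Let $U$ be the $\F$-algebra generated by the group algebra of $Q$, with
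basis $K_\alpha$, and by elements $E_i$, subject to
$K_\alpha E_i=v^{(\alpha,\alpha_i)}E_iK_\alpha$ and the quantum Serre
relations. It is a Hopf algebra with
$$\Delta(K_\alpha)=K_\alpha\otimes K_\alpha,\qquad
\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i.$$
It has two $Q$-gradings, given by $l(E_i)=\alpha_i$, $r(E_i)=0$ and
$l(K_\alpha)=r(K_\alpha)=\alpha$. For homogeneous $x$ we can write
$\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$ with
\begin{equation}\label{eq:lr}
l(x_{(1)})=l(x),\qquad r(x_{(1)})=l(x_{(2)}),\qquad r(x_{(2)})=r(x).
\end{equation}

Let $U^+\subset U$ be generated by the $E_i$. Let $U^-$ be the negative
part of $U_v(\g)$, and let $U^-_\kk$ be its $\kk$-subalgebra generated
by the divided powers $F_i^{(n)}$. The Drinfeld pairing
\cite[Chapters 6 and 8]{Ja}, rescaled so that $E_i(F_j)=\delta_{ij}$,
identifies $U^+$ with the graded dual of $U^-$. For $x\in U^+$,
\begin{equation}\label{eq:dual}
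\Delta(x)=\sum x'K_{l(x'')}\otimes x'',\quad\text{where}\quad
x(u'u'')=\sum x'(u')\,x''(u'').
\end{equation}
Put $\HH^+=\{x\in U^+:x(U^-_\kk)\subset\kk\}$ and
$\HH=\bigoplus_\alpha\HH^+K_\alpha$. This Hopf algebra is the quantized
function algebra of a Borel subgroup of the adjoint group. We denote its
specialization at $v=q$ by $U_q(\bb)$. It is the usual De Concini--Kac
form as soon as $q^{2k}\neq1$ for $1\le k\le\max d_i$.

\subsection{Feigin homomorphisms and quantum minors}

For a word $\ii=(i_1,\dots,i_m)$, let $\X_\ii$ be the quantum torus over
$\kk$ generated by $t_1^{\pm1},\dots,t_m^{\pm1}$ and the $K_\alpha$,
with
$$t_kt_j=v^{(\alpha_{i_j},\alpha_{i_k})}t_jt_k\quad(j<k),\qquad
K_\alpha t_k=v^{(\alpha,\alpha_{i_k})}t_kK_\alpha.$$
The \emph{Feigin homomorphism} $\psi_\ii:U\to\F\otimes\X_\ii$ fixes the
$K_\alpha$ and sends $E_i$ to $\sum_{i_k=i}t_k$. It is obtained by
iterating $\Delta$ and killing all $E_j$ with $j\ne i_k$ in the $k$-th
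factor. Hence \eqref{eq:dual} gives the known formula \cite{Be}
\begin{equation}\label{eq:feigin}
\psi_\ii(x)=\sum_{a\in\mathbb N^m}v^{-\sum_k d_{i_k}a_k(a_k-1)/2}\,
x(F^{(a)})\,t^a\qquad(x\in U^+),
\end{equation}
where $F^{(a)}=F_{i_1}^{(a_1)}\cdots F_{i_m}^{(a_m)}$ and
$t^a=t_1^{a_1}\cdots t_m^{a_m}$.

Suppose that $\ii$ is a reduced word for $w$ and that $\omega$ is a
dominant weight. Put $w_k=s_{i_k}\cdots s_{i_m}$, $w_{m+1}=1$ and
$a_k(\omega)=(w_{k+1}\omega,\alpha_{i_k})/d_{i_k}$. Let $e_\omega$ be a
highest weight vector of the simple $U_v(\g)$-module $V(\omega)$. The
extremal vector $F^{(a(\omega))}e_\omega$ does not depend on $\ii$, and
it spans the weight space $w\omega$ of the lattice $U^-_\kk e_\omega$.
The \emph{quantum minor} $D_{w,\omega}\in\HH^+$ sends $u\in U^-$ to the
coefficient of this vector in $ue_\omega$. The following facts are
standard; we include the proof because we need them over $\kk$.

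\begin{lem}\label{lem:feigin}
\begin{enumerate}
\item[1.] $\psi_\ii(D_{w,\omega})\doteq t^{a(\omega)}$ and
$\psi_\ii(D_{w_2,\omega})\doteq t_1^{-a_1(\omega)}t^{a(\omega)}$.
\item[2.] If $w=w_0$, then $\psi_\ii$ is injective and
$\psi_\ii^{-1}(\X_\ii)=\HH$.
\end{enumerate}
\end{lem}

\begin{proof}
The vectors $e'=F_{i_2}^{(a_2)}\cdots F_{i_m}^{(a_m)}e_\omega$ span the
Demazure module of $w_2$ \cite[\S3.2]{Kas}, whose weights are
$\ge w_2\omega$. Suppose that $F_{i_1}^{(a_1)}e'$ is nonzero of weight
$w\omega$. Then $e'$ has weight
$w_2\omega+(a_1-a_1(\omega))\alpha_{i_1}$, so $a_1\ge a_1(\omega)$.
Since $w_2\omega+n\alpha_{i_1}$ is not a weight of $V(\omega)$ for
$n>0$, equality holds. By induction $a=a(\omega)$. Likewise, if
$F_{i_1}^{(a_1)}e'$ is nonzero of weight $w_2\omega$, then $a_1=0$. Part
1 now follows from \eqref{eq:feigin}.

Let $w=w_0$. The $\kk$-span of the vectors $F^{(a)}e_\omega$ contains
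the lowest extremal vector. By the commutation formula for divided
powers, it is stable under the divided powers of the raising operators.
It is therefore all of $U^-_\kk e_\omega$. Taking $\omega$ large, we see
that the $F^{(a)}$ span $U^-_\kk$, and \eqref{eq:feigin} gives Part 2.
\end{proof}

Write $D_\omega=D_{w_0,\omega}$, $\varpi=\sum\omega_i$ and
$D=D_\varpi$. Then $l(D_\omega)=\omega+\omega^*$ and
$D_\omega D_{\omega'}\doteq D_{\omega+\omega'}$. The exponent in the
commutation of $t^{a(\omega)}$ with $t_k$ is the product of
$\alpha_{i_k}$ with $(\omega-w_{k+1}\omega)-(w_k\omega-w_0\omega)$.
Since $w_k\omega+w_{k+1}\omega$ is orthogonal to $\alpha_{i_k}$, we get
\begin{equation}\label{eq:normal}
\begin{split}
t^{a(\omega)}t_k&=v^{(\omega-\omega^*,\,\alpha_{i_k})}\,t_k\,t^{a(\omega)},\\
D_\omega x&=v^{(\omega-\omega^*,\,l(x))-2(\omega,\,r(x))}\,xD_\omega
\end{split}
\end{equation}
for homogeneous $x\in\HH$.

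\subsection{The Weyl algebra and its representations}\label{ss:weyl}

A \emph{polarization} is an additive map $p:Q\to P$ with
$(p\alpha,\beta)+(\alpha,p\beta)=(\alpha,\beta)$. For example, choose
integers $m_{ij}$ for $i\ne j$ with $m_{ij}+m_{ji}=1$, put $m_{ii}=1/2$,
and set $(p\alpha_i,\alpha_j)=m_{ij}(\alpha_i,\alpha_j)$. Fix any
polarization; Theorem \ref{thm:main} holds for each choice. The form
$$\theta(\alpha,\beta)=\tfrac12(\alpha,\beta)-(p\alpha,\beta)$$
is skew-symmetric. Let $\HH^p$ be $\HH$ with the product of homogeneous
elements $x,y$ multiplied by
$v^{\theta(l(x),l(y))-\theta(r(x),r(y))}$. This is a cocycle twist as in
\cite{AST}, and $\Delta$ remains multiplicative by \eqref{eq:lr}.

Call $p$ \emph{standard} if $q^{2\theta}=1$. Then
$q^{\theta(\alpha,\beta)}=f(\alpha)f(\beta)f(\alpha+\beta)$ for some
function $f:Q\to\{\pm1\}$. At $v=q$, the map
$x\mapsto f(l(x))f(r(x))x$ identifies the Hopf algebra $\HH^p$ with
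$U_q(\bb)$, so a standard polarization leaves the algebra untwisted. In
the example above,
$2\theta(\alpha_i,\alpha_j)=(1-2m_{ij})(\alpha_i,\alpha_j)$. Thus
\emph{a standard polarization exists whenever
$q^{(\alpha_i,\alpha_j)}$ has odd order for all $i\neq j$.}

For $\gamma\in Q$, put $\delta\gamma=p\gamma+(p\gamma)^*\in Q$ and
$\zeta\gamma=p(\gamma-\delta\gamma)\in P$. The \emph{Weyl algebra} is
the crossed product $\W=\bigoplus_{\gamma\in Q}\HH^pZ_\gamma$ with
\begin{equation}\label{eq:Z}
Z_\gamma x=v^{2(\zeta\gamma,\,l(x))}xZ_\gamma,\qquad
Z_\gamma Z_\eta=v^{(\zeta\gamma,\,\delta\eta)}Z_{\gamma+\eta}
\end{equation}
for homogeneous $x\in\HH^p$. Setting
$\Delta(Z_\gamma)=Z_\gamma\otimes1$ extends $\Delta$ to a coassociative
homomorphism $\W\to\W\otimes\W$. So representations of $\W$ have an
associative tensor product.

A representation of $\W$ or of $\HH^p$ is \emph{cyclic} if $D$ acts
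invertibly. A sequence of representations is \emph{regular} if every
tensor product of one or more consecutive terms is cyclic. For
$\mathfrak{sl}_2$ we have $\theta=0$, $\zeta=0$ and $D=E_1$, and these
are the notions used in \cite{Ka94,Bai}.

\subsection{The Clebsch--Gordan operators and $6j$-symbols}

Let $(\mu,\nu)$ be a regular pair of irreducible representations of
$\W$. We shall see in Proposition \ref{prop:action} that $\mu\otimes\nu$
is a direct sum of copies of one irreducible representation $\mu\nu$.
Put $V_{(\mu,\nu)}=\Hom_\W(V_{\mu\nu},V_\mu\otimes V_\nu)$. The
\emph{canonical map} is the isomorphism
$$\Omega(\mu,\nu):V_{(\mu,\nu)}\otimes V_{\mu\nu}\to V_\mu\otimes V_\nu,
\qquad f\otimes u\mapsto f(u).$$
For a regular triple $(\mu,\nu,\sigma)$ of irreducible representations,
$\mu\otimes\nu\otimes\sigma$ is then a multiple of one irreducible
representation $\mu\nu\sigma$. The maps
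$f\otimes g\mapsto(\Id\otimes f)\circ g$ and
$f\otimes g\mapsto(f\otimes\Id)\circ g$ identify
$V_{(\nu,\sigma)}\otimes V_{(\mu,\nu\sigma)}$ and
$V_{(\mu,\nu)}\otimes V_{(\mu\nu,\sigma)}$ with
$\Hom_\W(V_{\mu\nu\sigma},V_\mu\otimes V_\nu\otimes V_\sigma)$. The
\emph{$6j$-symbol} $R(\mu,\nu,\sigma)$ is the resulting isomorphism from
the first space to the second. The convention of \cite{Bai} uses the
inverse map, with the two factors of the first space interchanged.

\section{The quantum higher Teichm\"uller space}\label{s:QTS}

\subsection{The quantum Teichm\"uller space of a polygon}\label{ss:GS}

A seed $\Sigma$ consists of a lattice with a skew form and a basis, each
basis vector being mutable or frozen \cite{FG09}. Its quantum torus
$\X_\Sigma$ has a $\kk$-basis of \emph{monomials} $X^a$, with
$X^aX^b=v^{\langle a,b\rangle}X^{a+b}$. The monomials of the basis
vectors are the \emph{variables}. The mutation at a mutable variable $X$
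is a change of basis composed with an automorphism of the skew field of
fractions. This automorphism multiplies each monomial by a product of
factors $(1+v^nX)^{\pm1}$, and the product is empty if the monomial
commutes with $X$.

Let $S$ be a polygon with cyclically ordered vertices. We use the
following results of Goncharov and Shen \cite{GS} on their space
$\mathcal P_{G,S}$, for $G$ the adjoint group of $\g$, after renaming
the quantum parameter. See also \cite{Sh,IY}, and \cite{SS,IpA} for the
earlier explicit constructions.

\begin{enumerate}
\item[(a)] A triangulation of $S$, with a vertex (the \emph{apex}) and a
reduced word for $w_0$ chosen in each triangle, determines a seed. These
seeds are related by mutations. The resulting coordinate changes $\Phi$
identify their skew fields with a single skew field, the \emph{quantum
higher Teichm\"uller space} of $S$. The frozen variables lie on the
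sides of $S$. Each endpoint of a side labels the variables on that side
by the simple roots, and the two labelings differ by $*$.

\item[(b)] Cut $S$ along a diagonal of the triangulation. Then
$\X_\Sigma$ is the subalgebra of $\X_{\Sigma_1}\otimes\X_{\Sigma_2}$
spanned by the products $X^a\otimes X^b$ in which $a$ and $b$ have the
same exponents on the diagonal. This is compatible with the coordinate
changes in each piece.

\item[(c)] Consider a triangle with apex $s$ and word $\ii$, in which
the letter $i$ occurs $n_i$ times. Its variables are the frozen ones on
the side opposite to $s$, together with $X_{i,0},\dots,X_{i,n_i}$ for
each $i$. The variables $X_{i,0}$ and $X_{i,n_i}$ are frozen, lie on the
sides $(s,s+1)$ and $(s-1,s)$ respectively, and are labeled $\alpha_i$
by $s$. The remaining ones are mutable. If $i_k$ is the $n$-th
occurrence of $i$, let $t_k\doteq X_{i,0}\cdots X_{i,n-1}$ be the
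corresponding monomial, and let
$K_{\alpha_i}\doteq X_{i,0}\cdots X_{i,n_i}$. These monomials generate a
copy of $\X_\ii$. The $K_\alpha$ commute with the variables on the side
opposite to $s$.

\item[(d)] Each vertex $s$ determines a homomorphism $\kappa_s$ from $U$
to the quantum Teichm\"uller space, whose image lies in
$\F\otimes\X_\Sigma$ for every seed $\Sigma$ of the mutation class. For
a triangle with apex $s$, it is $\psi_\ii$. Cut $S$ along a diagonal. If
$s$ is not an endpoint of the diagonal, $\kappa_s$ is the homomorphism
$\kappa_s$ of the piece containing $s$. Otherwise it is
$(\kappa_s\otimes\kappa_s)\circ\Delta$, where the first factor is the
piece containing the side $(s,s+1)$.
\end{enumerate}

When several polygons occur, a superscript indicates which one is meant.

Let $l_s(x)\in Q$ and $r_s(x)\in Q$ be the degrees of $x$ in the frozen
variables of the sides $(s,s+1)$ and $(s-1,s)$, as labeled by $s$. Thus
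$r_{s+1}=l_s^*$. Mutations preserve these degrees, and they fix every
monomial that commutes with all mutable variables. They also preserve
integrality: if $\Sigma'$ is a mutation of $\Sigma$ and
$x\in\X_\Sigma\cap(\F\otimes\X_{\Sigma'})$, then $x\in\X_{\Sigma'}$, as
one sees by expanding the factors $(1+v^nX)^{-1}$ in power series. In
particular $\kappa_s(\HH)$ lies in every $\X_\Sigma$.

\subsection{Frozen monomials}

Put $K_{s,\alpha}=\kappa_s(K_\alpha)$. Take a seed in which every
triangle has apex $s$. By (b), (c) and (d), $K_{s,\alpha}$ is a
monomial with $l_s=r_s=\alpha$ and degree $0$ on the other sides, and
$$K_{s,\alpha}\,x=v^{(\alpha,\,l_s(x)-r_s(x))}\,x\,K_{s,\alpha}$$
for homogeneous $x$. So it commutes with the mutable variables, and the
same statements hold in every seed.

Write $K_{s,\alpha}=X^{u_s(\alpha)}$, and extend $u_s$ linearly to $P$,
with rational values. For a family $k=(k_s)$ of weights \emph{congruent
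to each other modulo $Q$}, put $K(k)=X^{\sum u_s(k_s)}$. Then
\begin{equation}\label{eq:K}
\begin{split}
l_s(K(k))&=k_s+k_{s+1}^*,\\
K(k)\,x&=v^{\sum_s(k_s-k_{s+1}^*,\,l_s(x))}\,x\,K(k).
\end{split}
\end{equation}

\begin{lem}\label{lem:frozen}
The exponents of $K(k)$ are integers. When $S$ is cut along a diagonal,
$K(k)$ becomes the tensor product of the monomials given by the
restrictions of $k$. In a triangle with vertices $0,1,2$,
$$\kappa_0(D_\omega)\doteq K(\omega,\omega,-\omega^*).$$
\end{lem}

\begin{proof}
We start with the last formula, in a seed with apex $0$. By Lemma
\ref{lem:feigin}, \eqref{eq:normal} and \eqref{eq:K}, its two sides have
the same three degrees and the same commutation relations with every
$t_k$. Their quotient is therefore $\prod t_k^{c_k}$, with rational
$c_k$ and $\sum c_k\alpha_{i_k}=0$, and it commutes with every $t_k$. If
$k$ were the first index with $c_k\ne0$, the commutation exponent with
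$t_k$ would be
$(\alpha_{i_k},\sum_{j>k}c_j\alpha_{i_j})=-2d_{i_k}c_k\neq0$. So all
$c_k$ vanish.

For a triangle, the group of families $k$ is generated by $Q^3$ and the
families $(\omega,\omega,-\omega^*)$ with $\omega$ dominant. This gives
integrality for triangles. The statement on cutting follows from (d),
and it gives integrality in general.
\end{proof}

Let $G_S$ be the group formed by the $K(k)$ and the powers of $v^{1/2}$.
In a square with vertices $0,1,2,3$, cutting along the diagonal $13$ and
applying Lemma \ref{lem:frozen} to both triangles gives
\begin{equation}\label{eq:opposite}
\kappa_0(D)\doteq K(\varpi,\varpi,-\varpi,-\varpi)\,\kappa_2(D).
\end{equation}
In the same way $\kappa_1(D)\in G_S\,\kappa_3(D)$.

\subsection{The triangle algebra}

\begin{prop}\label{prop:triangle}
Let $S$ be a triangle. The $\kk$-span $\T$ of $G_S\,\kappa_s(\HH)$ is an
algebra, and it does not depend on the vertex $s$. Its part of degree
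$0$ on the side opposite to $s$ is $\kappa_s(\HH)[\kappa_s(D)^{-1}]$.
\end{prop}

\begin{proof}
Denote the span by $\T_s$. It is an algebra by \eqref{eq:K}. The
monomials of $G_S$ of degree $0$ on the side $12$ are the
$$K(k_0,k_1,-k_1^*)\doteq K_{0,k_0-k_1}\,K(k_1,k_1,-k_1^*).$$
With Lemma \ref{lem:frozen}, this proves the last assertion for $\T_s$.

The group $G_S$ contains elements of every degree on the side opposite
to $s$. So Lemma \ref{lem:feigin} gives $\T_s=\F\T_s\cap\X_\Sigma$ for a
seed with apex $s$. As mutations preserve integrality, this holds for
every seed. It is therefore enough to show $\F\T_2\subset\F\T_0$, since
we may rotate the labels of the vertices.

View the triangle as the piece $012$ of a square cut along $02$. By (d),
\eqref{eq:opposite} reads
$$\sum\kappa_0(D_{(1)})\otimes\kappa_0(D_{(2)})=(g\otimes g')
\sum\kappa_2(D_{(2)})\otimes\kappa_2(D_{(1)})$$
with $g\in G_{012}$ and $g'\in G_{023}$. By \eqref{eq:dual}, the part of
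$\Delta(D)$ with $l(D_{(2)})=\alpha_i$ is $D'K_{\alpha_i}\otimes E_i$,
where $D'(u)=D(uF_i)$. We have $D'\ne0$ because $F_ie_\varpi\neq0$.
Separating the terms by their degree on the diagonal, we find that the
nonzero tensor $g\,\kappa_2(E_i)\otimes g'\kappa_2(D'K_{\alpha_i})$
belongs to $\kappa_0(U)\otimes\kappa_0(U)$. Hence
$\kappa_2(E_i)\in\F\T_0$ for every $i$.
\end{proof}

We call $\T$ the \emph{triangle algebra}. It is contained in the quantum
torus of every seed of the triangle. For $\mathfrak{sl}_2$ it is the
whole torus, that is, the triangle algebra of \cite{BBL,Bai}.

We now bring in the polarization. Order the vertices of each polygon
linearly, compatibly with the cyclic order; pieces of a polygon get the
induced order. For a side $ij$ with $i<j$, let $\deg_{ij}$ be the degree
on that side as labeled by $i$. Put $\epsilon_{ij}=-1$ for the side
joining the first and last vertices, and $\epsilon_{ij}=1$ for the other
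sides. \emph{From now on, the product of homogeneous elements $x,y$ is
multiplied by}
$$v^{\sum\epsilon_{ij}\,\theta(\deg_{ij}x,\ \deg_{ij}y)}.$$
This changes only the commutation relations among frozen variables on a
common side. The coordinate changes preserve degrees, so they remain
multiplicative. A diagonal has opposite signs in the two pieces, so (b)
remains true. Graded subalgebras remain subalgebras, and the formulas of
(d) hold as identities of linear maps. Formula \eqref{eq:K} becomes
\begin{equation}\label{eq:Ktw}
\begin{split}
\deg_{ij}K(k)&=k_i+k_j^*,\\
K(k)\,x&=v^{2\sum\epsilon_{ij}(k_i-p(k_i+k_j^*),\ \deg_{ij}x)}\,x\,K(k).
\end{split}
\end{equation}
If $p$ is standard, then at $v=q$ the change of signs
$x\mapsto\prod f(\deg_{ij}x)\,x$ removes the twist, compatibly with
cutting.

\subsection{Local representations of the square}\label{ss:local}

For a polygon $S$, let $\B_S$ be the algebra generated by $G_S$ and all
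the $\kappa_s(\HH)$. It lies in the quantum torus of every seed.

Let $S$ be the square $0123$, with the triangulations
$\lambda=\{123,013\}$ and $\lambda'=\{012,023\}$. Write $\T_{ijk}$ for
the algebra of the triangle $ijk$, identified with $\T$ by the order of
its vertices. Let
$$\T_\lambda\subset\T_{123}\otimes\T_{013},\qquad
\T_{\lambda'}\subset\T_{012}\otimes\T_{023}$$
be spanned by the tensors whose two factors have the same degree on the
diagonal. By (d) and Proposition \ref{prop:triangle}, both algebras
contain $\B_S$.

\begin{lem}\label{lem:loc}
The span $\B_0$ of $G_S\,\kappa_0(\HH)\kappa_2(\HH)$ is a subalgebra of
$\B_S$ in which $\kappa_0(D)$ is normal, and
$\T_\lambda=\B_0[\kappa_0(D)^{-1}]$. The same holds for $\T_{\lambda'}$,
with the vertices $1,3$ in place of $0,2$.
\end{lem}

\begin{proof}
The vertices $0$ and $2$ lie in different triangles of $\lambda$, so
$\kappa_0(\HH)$ and $\kappa_2(\HH)$ commute. The first assertion then
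follows from \eqref{eq:Ktw} and Lemma \ref{lem:frozen}. By Proposition
\ref{prop:triangle}, the part of $\T_\lambda$ of degree $\gamma$ on the
diagonal is
$$K_{1,\gamma}\cdot\kappa_2(\HH)[\kappa_2(D)^{-1}]\cdot
\kappa_0(\HH)[\kappa_0(D)^{-1}].$$
By \eqref{eq:opposite}, inverting $\kappa_0(D)$ also inverts
$\kappa_2(D)$. The proof for $\lambda'$ is the same.
\end{proof}

A \emph{local representation} $\rho_\lambda$ is the restriction to
$\T_\lambda$ of a tensor product $V_1\otimes V_2$ of irreducible
representations of $\T_{123}$ and $\T_{013}$. A local representation
$\rho_{\lambda'}$ on $V_1'\otimes V_2'$ is defined in the same way. An
\emph{intertwining operator} is a linear isomorphism
$L:V_1\otimes V_2\to V_1'\otimes V_2'$ such that
$L\circ\rho_\lambda(b)=\rho_{\lambda'}(b)\circ L$ for all $b\in\B_S$.

These definitions do not involve a seed. They include the usual ones,
stated in terms of quantum tori as in \cite{BBL}, by the next result.

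\begin{prop}\label{prop:charts}
\begin{enumerate}
\item[1.] An irreducible representation of the quantum torus of a
triangle, for a seed as in \textup{(c)}, remains irreducible on $\T$.
\item[2.] Let $V_1,V_2,V_1',V_2'$ be representations of this kind.
Suppose that $\rho_\lambda\circ\Phi$ is defined, in the sense that all
the factors $1+v^nX$ act invertibly along some sequence of mutations
realizing the flip. Then $L$ is an intertwining operator if and only if
it is an isomorphism between the representations
$\rho_\lambda\circ\Phi$ and $\rho_{\lambda'}$ of the quantum torus of
$\lambda'$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a subalgebra of a quantum torus \emph{closed} if it contains the
inverse of each monomial that it contains. We claim that the only closed
subalgebra $A$ containing $\T$ is the whole torus. This is an integral
form of the birationality of $\psi_\ii$; compare \cite{Be}.

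By Lemma \ref{lem:feigin}, $A$ contains $t_1^{\pm a_1(\omega)}$ for
every dominant $\omega$. The $a_1(\omega)$ are the values of a coroot,
so their greatest common divisor is $1$, and $t_1^{\pm1}\in A$. Let
$\ii'=(i_2,\dots,i_m)$. By \eqref{eq:feigin}, for $x\in\HH^+$ the
difference $\psi_\ii(x)-\psi_{\ii'}(x)$ is a $\kk$-linear combination of
terms $t_1^n\psi_{\ii'}(y)$ with $y\in\HH^+$ of smaller degree. By
induction $\psi_{\ii'}(\HH^+)\subset A$. Repeating the argument gives
$t_k^{\pm1}\in A$ for all $k$. Together with the $K_{s,\alpha}$, these
generate the torus, which proves the claim. For a representation $\rho$
of the torus, the subalgebra $\rho^{-1}(\rho(\T))$ is closed. This gives
Part 1.

Now let $A$ be the smallest closed subalgebra of the torus of $\lambda'$
that contains $\B_S$. By Lemma \ref{lem:loc}, it is also the smallest
one that contains $\T_{\lambda'}$, so it is normalized by the
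$K_{0,\gamma}\otimes1$. Then
$\bigoplus_\gamma A\,(K_{0,\gamma}\otimes1)$ is a closed subalgebra of
the tensor product of the two tori, and it contains $\T\otimes\T$. By
the claim it is everything, so $A$ is the whole torus of $\lambda'$. The
elements on which two representations agree form a closed subalgebra.
Hence a representation of this torus is determined by its restriction to
$\B_S$. Finally, $\rho_\lambda\circ\Phi$ and $\rho_\lambda$ agree on
$\B_S$, since $\B_S$ lies in the torus of each seed of the sequence.
This gives Part 2.
\end{proof}

Everything in this section, except the twisted formula \eqref{eq:Ktw},
also holds without any twist, with \eqref{eq:K} used in its place.

\section{The Weyl algebra and the triangle algebra}

In the triangle $012$, consider the elements of $G_{012}$
$$Z_\gamma=K\big(p\gamma,\ p\gamma,\ (\gamma-p\gamma)^*\big),\qquad
Y_\gamma=K(p\gamma,\,p\gamma,\,p\gamma).$$
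The three weights defining $Z_\gamma$ are congruent because
$\delta\gamma\in Q$. By \eqref{eq:Ktw},
\begin{equation}\label{eq:Ztri}
\begin{gathered}
\deg_{12}Z_\gamma=\deg_{02}Z_\gamma=\gamma,\qquad
\deg_{01}Z_\gamma=\delta\gamma,\\
Z_\gamma\,x=v^{2(\zeta\gamma,\ \deg_{01}x)}\,x\,Z_\gamma.
\end{gathered}
\end{equation}
Thus conjugation by $Z_\gamma$ only sees the first side, while
$Z_\gamma$ takes every degree on each of the other two sides. The
polarization was introduced to make such elements exist. For
$\mathfrak{sl}_2$, $Z_{\alpha_1}$ is the principal central element of
\cite{BBL}.

\begin{prop}\label{prop:WT}
The map $\kappa_0$ and the elements $Z_\gamma$ define an isomorphism
$\W[D^{-1}]\cong\T$. Hence the cyclic representations of $\W$ are
exactly the representations of $\T$.
\end{prop}

\begin{proof}
The element $\kappa_0(x)$ has degrees $l(x)$, $0$, $r(x)$ on the sides
$01$, $12$, $02$. So $\kappa_0:\HH^p\to\T$ is a homomorphism, and it is
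injective by Lemma \ref{lem:feigin}. The relations \eqref{eq:Z} follow
from \eqref{eq:Ztri}, and $D$ is normal in $\W$ by \eqref{eq:normal}. By
Proposition \ref{prop:triangle}, the part of $\T$ with
$\deg_{12}=\gamma$ is $\kappa_0(\HH)[\kappa_0(D)^{-1}]\,Z_\gamma$.
\end{proof}

We write $Z_\gamma^{ijk}$ and $Y_\gamma^{ijk}$ for these elements in
$\T_{ijk}$. If $\chi:Q\to\C^*$ is a character, the \emph{rescaling} of a
representation $\rho$ by $\chi$ along the side $ij$ is the
representation $x\mapsto\chi(\deg_{ij}x)\rho(x)$.

\section{An action of the Weyl algebra on the Clebsch--Gordan operators}

Let $S$ be the square $0123$. Let $\rho$ be a representation of
$\T_{123}\otimes\T_{013}$, and let $\rho'$ be a representation of
$\T_{012}\otimes\T_{023}$ on the same space. We say that they are
\emph{related} if they agree on $\B_S$ and
$\rho(Z_\gamma^{013})=\rho'(Z_\gamma^{012})$ for all $\gamma$. Thus a
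normalized intertwining operator is an identification of
$V_1\otimes V_2$ with $V_1'\otimes V_2'$ under which the two
representations are related.

\begin{prop}\label{prop:flip}
A representation $\rho'$ is related to some $\rho$ if and only if
$\rho'(\kappa_0(D))$ is invertible. A representation $\rho$ is related
to some $\rho'$ if and only if $\rho(\kappa_1(D))$ is invertible.
Related representations determine each other and have the same image.
\end{prop}

\begin{proof}
The first condition is necessary because $\kappa_0(D)$ is a unit of
$\T_\lambda$. Suppose that it holds. By Lemma \ref{lem:loc}, the
restriction of $\rho'$ to $\B_0$ extends uniquely to a representation
$\rho$ of $\T_\lambda$. If $b\in\B_S$, then $b\,\kappa_0(D)^n\in\B_0$
for some $n$, and therefore $\rho(b)=\rho'(b)$.

By \eqref{eq:Ztri}, the two tensor products are crossed products:
$$\T_{123}\otimes\T_{013}=\bigoplus_\gamma\T_\lambda Z_\gamma^{013},
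\qquad
\T_{012}\otimes\T_{023}=\bigoplus_\gamma\T_{\lambda'}Z_\gamma^{012}.$$
In both of them the $Z_\gamma$ multiply as in \eqref{eq:Z}. In both of
them, conjugation by $Z_\gamma$ multiplies an element $x$ by
$v^{2(\zeta\gamma,\,\deg_{01}x)}$, where $01$ is a side of the square.
Consequently the operators $\rho'(Z_\gamma^{012})$ satisfy the relations
required of $\rho(Z_\gamma^{013})$, both among themselves and with
$\rho(\B_0)$, hence also with $\rho(\T_\lambda)$. They extend $\rho$ to
the unique representation related to $\rho'$.

The argument in the other direction is the same. The inverse of an
invertible matrix is a polynomial in that matrix. So both images are
generated by the image of $\B_S$ and the operators
$\rho'(Z_\gamma^{012})$.
\end{proof}

\begin{prop}\label{prop:action}
Let $(\mu,\nu)$ be a regular pair of irreducible representations of
$\W$.
\begin{enumerate}
\item[1.] The product $\mu\otimes\nu$ is a direct sum of copies of one
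irreducible cyclic representation $\mu\nu$.
\item[2.] The space $V_{(\mu,\nu)}$ has a unique structure of
irreducible cyclic representation of $\W$ for which $\Omega(\mu,\nu)$ is
a normalized intertwining operator.
\item[3.] If $L:V_1\otimes V_2\to V_\mu\otimes V_\nu$ is a normalized
intertwining operator, then
$L=\Omega(\mu,\nu)\circ(\varphi_1\otimes\varphi_2)$ for some
$\W$-isomorphisms $\varphi_1:V_1\to V_{(\mu,\nu)}$ and
$\varphi_2:V_2\to V_{\mu\nu}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho'$ be the irreducible representation of
$\T_{012}\otimes\T_{023}$ on $V_\mu\otimes V_\nu$. By (d), for
$x\in\HH^p$ the operator $\rho'(\kappa_0^S(x))$ is the action of
$\Delta(x)$. So regularity says that $\rho'(\kappa_0^S(D))$ is
invertible. The related representation $\rho$ has the same image as
$\rho'$, so it is irreducible. It is thus a tensor product of
irreducible representations $V_1$ and $V_2$. This gives a normalized
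intertwining operator $L:V_1\otimes V_2\to V_\mu\otimes V_\nu$.

Let $L$ be any such operator. In $\T_\lambda$ we have
$\kappa_0^S(x)=1\otimes\kappa_0(x)$. With the normalization, this gives
$$L\circ(1\otimes x)=\Delta(x)\circ L\qquad\text{for all }x\in\W.$$
This proves Part 1, with $V_{\mu\nu}\cong V_2$. By Schur's lemma,
$u\mapsto L(u\otimes\,\cdot\,)$ is a linear isomorphism
$V_1\to V_{(\mu,\nu)}$, and it turns $L$ into $\Omega(\mu,\nu)$.
Transporting the action of $\W$ from $V_1$ gives the structure in Part
2. It is unique because $\rho'$ determines $\rho$. Part 3 follows from
this uniqueness.
\end{proof}

Cutting the monomial
$K(p\gamma,p\gamma,p\gamma,(\gamma-p\gamma)^*)\in G_S$ along the two
diagonals gives
\begin{equation}\label{eq:ZZ}
Z_\gamma^{123}\otimes Z_\gamma^{013}=Y_\gamma^{012}\otimes Z_\gamma^{023}.
\end{equation}
So the action of $\T_{123}$ on a Clebsch--Gordan operator $f$ is given
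explicitly by
$$\kappa_2(x)\cdot f=\rho'(\kappa_2^S(x))\circ f,\qquad
Z_\gamma\cdot f=(Y_\gamma\otimes Z_\gamma)\circ f\circ Z_\gamma^{-1}.$$
These formulas determine it, by Proposition \ref{prop:triangle}.

\section{The canonical maps, $6j$-symbols, and intertwining operators}

We now prove Theorem \ref{thm:main}. If there is an intertwining
operator $V_1\otimes V_2\to V_1'\otimes V_2'$, then $(V_1',V_2')$ is a
regular pair, because $\kappa_0(D)$ is a unit of $\T_\lambda$.

\begin{proof}[Proof of $1\Leftrightarrow3$]
Given this remark, the two implications are Parts 2 and 3 of Proposition
\ref{prop:action}.
\end{proof}

For the other implications we use a pentagon $\Pi$ with vertices
$0,\dots,4$, its subsquare $S'=1234$, and its five triangulations
\begin{gather*}
\tau_0=\{012,023,034\},\\
\tau_1=\{123,013,034\},\qquad\tau_2=\{123,134,014\},\\
\tau_3=\{012,234,024\},\qquad\tau_4=\{234,124,014\}.
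\end{gather*}
We write $\rho_j$ for a representation of the tensor product of the
three triangle algebras of $\tau_j$. Suppose that $\tau_j$ and $\tau_k$
differ by a flip. We call $\rho_j$ and $\rho_k$ \emph{related} if they
are related on the flipped square and equal on the remaining triangle.
They then agree on $\B_\Pi$, by (d) and Lemma \ref{lem:frozen}.

\begin{proof}[Proof of $2\Rightarrow3$]
Let $\rho_0$ be the natural representation on
$V=V_\mu\otimes V_\nu\otimes V_\sigma$. The four canonical maps identify
$V$ with
\begin{align*}
&V_{(\mu,\nu)}\otimes V_{\mu\nu}\otimes V_\sigma,&
&V_{(\mu,\nu)}\otimes V_{(\mu\nu,\sigma)}\otimes V_{\mu\nu\sigma},\\
&V_\mu\otimes V_{(\nu,\sigma)}\otimes V_{\nu\sigma},&
&V_{(\nu,\sigma)}\otimes V_{(\mu,\nu\sigma)}\otimes V_{\mu\nu\sigma}.
\end{align*}
In this order, they define representations
$\rho_1,\rho_2,\rho_3,\rho_4$ on $V$. By Proposition
\ref{prop:action}, consecutive terms of the sequence
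$\rho_2,\rho_1,\rho_0,\rho_3,\rho_4$ are related, so all five agree on
$\B_\Pi$. The identity of $V$, read from the fourth space to the second,
is $R\otimes\Id$. We must therefore show that $\rho_4$ and $\rho_2$ are
related.

They agree on $\T_{014}$, where each is the representation
$\mu\otimes\nu\otimes\sigma$ of $\W$.

Next consider $\B_{S'}$. Each element of $G_{S'}$ is the quotient of an
element of $G_\Pi$ by an element of $G_{014}$, so $\rho_2$ and $\rho_4$
agree on $G_{S'}$. For $s=2,3$ we have $\kappa_s^{S'}=\kappa_s^\Pi$. For
homogeneous $x\in\HH^+$, (d) and \eqref{eq:dual} give
$$\kappa_1^\Pi(x)=\kappa_1^{S'}(x)+\cdots,\qquad
\kappa_4^\Pi(x)=K^{014}_{4,l(x)}\,\kappa_4^{S'}(x)+\cdots.$$
Each omitted term is a product of elements of $\T_{014}$, of $G_{S'}$,
and of the form $\kappa_s^{S'}(y)$ with $y\in\HH^+$ of smaller degree
than $x$. By induction, $\rho_2$ and $\rho_4$ agree on
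$\kappa_1^{S'}(\HH)$ and $\kappa_4^{S'}(\HH)$. So they agree on
$\B_{S'}$.

It remains to check the normalization. Applying \eqref{eq:ZZ} in the
squares $0123$ and $0124$, we obtain
\begin{align*}
\rho_2(Z_\gamma^{123})=\rho_1(Z_\gamma^{123})
&=\rho_0(Y_\gamma^{012})\,\rho_0(Z_\gamma^{023})\,
\rho_0(Z_\gamma^{012})^{-1},\\
\rho_4(Z_\gamma^{124})
&=\rho_3(Y_\gamma^{012})\,\rho_3(Z_\gamma^{024})\,
\rho_3(Z_\gamma^{012})^{-1}.
\end{align*}
Since $\rho_0$ and $\rho_3$ are related, they agree on $\T_{012}$, and
$\rho_3(Z_\gamma^{024})=\rho_0(Z_\gamma^{023})$. Hence
$\rho_4(Z_\gamma^{124})=\rho_2(Z_\gamma^{123})$, as required.
\end{proof}

\begin{proof}[Proof of $3\Rightarrow2$]
Regard $L$ as an operator for the square $S'$, so that $V_1'$ and $V_2'$
sit on the triangles $123$ and $134$. Then $\kappa_1^{S'}(D)$ is
invertible on $V_1'\otimes V_2'$.

Choose any irreducible representation $V_0$ of $\T_{014}$, for instance
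by Proposition \ref{prop:charts}, and rescale it by a character $\chi$
along the side $14$. Let $\rho_2$ be the resulting representation on
$V=V_1'\otimes V_2'\otimes V_0$. By (d), the operators
$\rho_2(\kappa_1^{0134}(D))$ and $\rho_2(\kappa_1^\Pi(D))$ are
polynomials in the numbers $\chi(\alpha_i)$. Their constant terms are
the actions of $\kappa_1^{134}(D)$ and $\kappa_1^{S'}(D)$, which are
invertible. So we can choose $\chi$ such that both operators are
invertible.

Proposition \ref{prop:flip}, applied to the square $0134$, now gives a
representation $\rho_1$ related to $\rho_2$. Since
$\kappa_1^{0123}=\kappa_1^\Pi$, it applies again to the square $0123$,
and gives $\rho_0$ related to $\rho_1$. These representations are
irreducible. Hence $\rho_0$ is a tensor product of irreducible cyclic
representations $\mu,\nu,\sigma$.

We check that this triple is regular. The element $D$ acts on
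$\mu\otimes\nu$ through $\kappa_0^{0123}(D)=\kappa_0^{013}(D)$, and on
$\mu\otimes\nu\otimes\sigma$ through
$\kappa_0^\Pi(D)=\kappa_0^{014}(D)$. Both are invertible. On
$\nu\otimes\sigma$ it acts through $\kappa_0^{0234}(D)$. By
\eqref{eq:opposite}, this is invertible if and only if
$\kappa_3^{0234}(D)=\kappa_3^\Pi(D)=\kappa_3^{S'}(D)$ is. By
\eqref{eq:opposite} again, that follows from the invertibility of
$\kappa_1^{S'}(D)$.

Part 3 of Proposition \ref{prop:action}, applied to the two flips,
identifies $V_1'$ with $V_{(\mu,\nu)}$ and $V_2'$ with
$V_{(\mu\nu,\sigma)}$. By the implication $2\Rightarrow3$, the maps
$R(\mu,\nu,\sigma)$ and $L$ are then normalized intertwining operators
with the same target. By Part 3 of Proposition \ref{prop:action}, they
differ by a tensor product of $\W$-isomorphisms.
\end{proof}

\section{The role of the normalization and of the twist}

\subsection{Arbitrary intertwining operators}

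We use a standard fact of Clifford theory. Let
$A=\bigoplus_\gamma A_0Z_\gamma$ be either $\T$ with
$A_0=\HH^p[D^{-1}]$, or $\T_{123}\otimes\T_{013}$ with $A_0=\T_\lambda$.
Let $Q_0\subset Q$ be the subgroup of those $\gamma$ for which
$Z_\gamma$ is central at $v=q$. It has finite index.

\begin{lem}\label{lem:clifford}
An irreducible representation $V$ of $A$ is semisimple over $A_0$. Under
conjugation by the $Z_\gamma$, the space $\End_{A_0}(V)$ is a sum of
distinct characters of $Q/Q_0$.
\end{lem}

\begin{proof}
If $M\subset V$ is irreducible over $A_0$, then
$V=\sum_\gamma Z_\gamma M$, which proves semisimplicity. Conjugation
defines an action of the finite abelian group $Q/Q_0$. An eigenvector is
an $A$-isomorphism between $V$ and a twist of $V$ determined by its
character. By Schur's lemma it is unique up to a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $L$ be an intertwining operator. The pair $(V_1',V_2')$ is regular;
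let $\Omega:V_1^0\otimes V_2^0\to V_1'\otimes V_2'$ be its canonical
map. By Lemma \ref{lem:loc}, $\Omega^{-1}L$ is a nonzero element of
$\Hom_{\T_\lambda}(V_1\otimes V_2,V_1^0\otimes V_2^0)$. The group $Q$
acts on this space through conjugation by the $Z_\gamma^{013}$. Let
$\varphi$ be an eigenvector, with character $\chi$. Rescale $V_2$ by
$\chi$ and $V_1$ by $\chi^{-1}$ along the diagonal $13$. This does not
change $\rho_\lambda$, and it makes $\varphi$ an isomorphism of
representations of $\T_{123}\otimes\T_{013}$. Then $\Omega\varphi$ is
normalized, and $(\Omega\varphi)^{-1}L$ is an automorphism of
$\rho_\lambda$. This proves Part 1.

Let $q$ have odd order and let $p$ be standard. At $v=q$ the commutation
relations are then given by \eqref{eq:K}. Conjugation by $Z_\gamma$
multiplies an element with $\deg_{01}=\beta$ by
$\chi_\gamma(\beta)=q^{(p\gamma,\,\beta-\beta^*)}$. Since
$q^{2\theta}=1$,
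$$\chi_\gamma(2\beta)=q^{(\gamma,\,\beta-\beta^*)}.$$
As $q$ has odd order, $Q_0$ is the common kernel of the elements of
$\Gamma$. Thus $\Gamma$ is the character group of $Q/Q_0$.

For $\alpha\in Q$, put $\eta=\alpha-\alpha^*$. By \eqref{eq:K} and
Proposition \ref{prop:triangle}, the elements
$$K(\alpha,\alpha^*,\alpha,\alpha^*)\in\T_\lambda,\qquad
K(-\eta,\eta,\eta)\in\HH^p[D^{-1}]$$
are central in these algebras at $v=q$. Their degrees on the side $01$
are $2\alpha$ and $-2\eta$. So conjugation by $Z_\gamma$ multiplies them
by $q^{(\gamma,\eta)}$ and $q^{-2(\gamma,\eta)}$ respectively. As
$\alpha$ varies, each of these two families of characters runs through
all of $\Gamma$. By Lemma \ref{lem:clifford}, in both cases
$\End_{A_0}(V)$ has dimension $|\Gamma|$ and is spanned by the images of
central elements. It is therefore commutative, and $V$ is a sum of
$|\Gamma|$ pairwise non-isomorphic irreducible representations of $A_0$.
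The same argument applies to $\lambda'$. This proves Part 2.

The group $\Gamma$ is trivial if $w_0=-1$ or $q=1$. If $w_0\ne-1$ and
$\g\ne\mathfrak{sl}_3$, then $\g$ is simply laced and some $\alpha_i$ is
orthogonal to $\alpha_i^*$. In that case
$(\alpha_i-\alpha_i^*,\alpha_i)=2$, so $\Gamma$ is trivial only for
$q=1$. For $\mathfrak{sl}_3$ we have
$(\alpha_1-\alpha_2,\alpha_j)=\pm3$ for $j=1,2$. This proves Part 3.
\end{proof}

\subsection{Irreducible modules of the Borel algebra}\label{ss:borel6j}

No representation of the Borel algebra is lost in passing to $\W$.

\begin{prop}
For every regular triple $(M_1,M_2,M_3)$ of irreducible representations
of $\HH^p$, there is a regular triple $(\mu,\nu,\sigma)$ of irreducible
representations of $\W$ which contain $M_1,M_2,M_3$ as direct summands.
\end{prop}

\begin{proof}
Let $N$ be the order of $q$, so that the $Z_{N\gamma}$ are central at
$v=q$. Induce $M_j$ to $\W$, set $Z_{N\gamma}=1$, and take an
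irreducible quotient of this finite dimensional module. The quotient is
cyclic and contains $M_j$. By \eqref{eq:Z}, it is a direct sum of
rescalings of $M_j$ by characters $q^{2(\omega,\,l(\cdot))}$ with
$\omega\in P$.

Conjugating by $K(\omega,-\omega^*,\omega)\in\HH^p[D^{-1}]$ and using
\eqref{eq:Ktw}, we see that such a rescaling is isomorphic to a
rescaling by $q^{2(\omega',\,r(\cdot))}$ for some $\omega'\in P$. By
\eqref{eq:lr}, in a tensor product a rescaling of one factor through $r$
equals a rescaling of the next factor through $l$. Hence any tensor
product of summands taken from consecutive factors is isomorphic to a
rescaling of the corresponding product of the $M_j$. It is therefore
cyclic.
\end{proof}

For an irreducible representation $M$ of $\HH^p$, the space
$\Hom_{\HH^p}(M,V_\mu\otimes V_\nu\otimes V_\sigma)$ is the tensor
product of
$\Hom_\W(V_{\mu\nu\sigma},V_\mu\otimes V_\nu\otimes V_\sigma)$ with
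$\Hom_{\HH^p}(M,V_{\mu\nu\sigma})$. The change of bracketing on it is
$R(\mu,\nu,\sigma)\otimes\Id$. The $6j$-symbols of $(M_1,M_2,M_3)$ are
the restrictions of this map to the subspaces
$\Hom_{\HH^p}(M,M_1\otimes M_2\otimes M_3)$.

\subsection{The untwisted algebras}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
The first assertion follows by taking a standard polarization. For the
second, we use the algebras of \S\ref{s:QTS} with no twist. Choose
$i\ne j$ such that $q^{(\alpha_i,\alpha_j)}$ has even order $2n$, with
$d_i\ge d_j$. Then $(\alpha_i,\alpha_j)=-d_i$. So $q^{2d_i}$ has order
$n$, and $q^{n(\alpha_i,\alpha_j)}=-1$. Let $N$ be the order of $q$,
which is a multiple of $n$.

Put $\omega=\omega_i$ and $D'(u)=D_\omega(uF_i)$. Take a reduced word
$\ii$ for $w_0$ that ends with $i$, so that $a_m(\omega)=1$. By
\eqref{eq:feigin}, $\psi_\ii(D')$ and $\psi_\ii(E_i)$ are nonzero at
$v=q$. In any representation of a quantum torus, a nonzero element acts
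invertibly after a generic rescaling of the variables, as one sees from
a vertex of its Newton polytope. By Proposition \ref{prop:charts}, there
is thus an irreducible representation $V$ of $\T$ in which $D'$ and
$E_i$, acting through $\kappa_0$, are invertible.

Let $V^\chi$ be the rescaling of $V$ by $\chi$ along its first side. On
$V\otimes V^\chi$, the operators $\Delta(D)$ and $\Delta(D_\omega)$ are
polynomials in the numbers $c_k=\chi(\alpha_k)$. The constant term of
the first is $D\otimes1$, so $V\otimes V^\chi$ is cyclic for generic
$\chi$. Suppose that for each such $\chi$ there is an intertwining
operator $V_1\otimes V_2\to V\otimes V^\chi$. By Lemma
\ref{lem:frozen} and \eqref{eq:K}, $\kappa_0(D_\omega)^N$ is central in
$\T$ at $v=q$, so it is a scalar on $V_2$. Hence $\Delta(D_\omega)^N$ is
a scalar on $V\otimes V^\chi$. By continuity, this holds for all complex
values of the $c_k$.

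Set $c_i=c$ and $c_k=0$ for $k\ne i$. Since $F_i^2e_\omega=0$, the
operator $\Delta(D_\omega)$ becomes $A+cB$, where
$$A=D_\omega\otimes1,\qquad B=D'K_{\alpha_i}\otimes E_i.$$
Both are invertible, and $AB=q^{-2d_i}BA$ by \eqref{eq:normal}. The
quantum binomial formula gives $(A+cB)^n=A^n+c^nB^n$, and these two
terms commute. The coefficient of $c^n$ in $(A+cB)^N$ then shows that
$A^{N-n}B^n$ is a scalar, necessarily nonzero. But conjugation by
$1\otimes K_{\alpha_j}$ multiplies it by $q^{n(\alpha_i,\alpha_j)}=-1$.
This is a contradiction.
\end{proof}

\end{document}
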